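\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\M{\mathcal{M}}
\def\Mb{\overline{\mathcal{M}}}
\def\pu{\bullet}
\newcommand{\Pp}[1]{\mathbf{P}^{#1}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title[Genus 5 curves of gonality 4]{Rational cohomology of the moduli space of genus 5 curves of gonality 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of genus 5 curves that are neither hyperelliptic nor trigonal has Poincar\'e polynomial $1+t^5$. This was conjectured by Tommasi and Zheng. We deduce it from the known Betti numbers of $\M_5$ and of its trigonal locus by determining the cup product on $\M_5$. Along the way we find explicit manifolds generating the odd rational homology of $\M_4$ and $\M_5$.
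\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the rational cohomology of the open stratum of the gonality stratification of $\M_5$, the moduli space of smooth complex curves of genus 5. There are three strata:
\begin{enumerate}
\item the locus $\mathcal O_5$ of curves of gonality 4, whose canonical models are the smooth complete intersections of three quadrics in $\Pp4$;
\item the locus $\mathcal T_5$ of curves of gonality 3;
\item the hyperelliptic locus $\mathcal H_5$.
\end{enumerate}
They are smooth, of dimensions 12, 11 and 9, and their closures form a filtration
\begin{equation}\label{filt}
\mathcal H_5\subset\overline{\mathcal T_5}\subset\overline{\mathcal O_5}=\M_5 .
\end{equation}

Tommasi \cite{T} used a filtration of this kind to prove that $\M_4$ has Poincar\'e polynomial $1+t^2+t^4+t^5$. Her open stratum, which consists of the curves lying on a smooth quadric, has Poincar\'e polynomial $1+t^5$. Building on computations of Tommasi with the Gorinov--Vassiliev method, Tommasi and Zheng conjectured that the same holds for $\mathcal O_5$. The conjecture is recorded by Bergstr\"om and Wennink in \cite[Remark 1.2]{BW}.

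The other spaces involved are understood. The locus $\mathcal H_5$ has the rational cohomology of a point (see \cite[Section 5]{T}). The trigonal locus was treated by Zheng, and the total space by Bergstr\"om and Wennink, who ran Deligne's weight spectral sequence on a computer.

\begin{thm}[\cite{Z}]\label{zheng}
The non-zero rational cohomology groups of $\mathcal T_5$ are
$$H^0=\Q,\quad H^2=\Q(-1),\quad H^5=\Q(-3),\quad H^{12}=\Q(-11).$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{BW}}]\label{bw}
The non-zero rational cohomology groups of $\M_5$ are $H^{2i}=\Q(-i)$ for $0\le i\le3$ and
$$H^5=\Q(-3),\quad H^7=\Q(-4),\quad H^{14}=\Q(-12).$$
For $0\le i\le3$ the group $H^{2i}$ is spanned by $\lambda^i$, where $\lambda$ is the first Chern class of the Hodge bundle.
\end{thm}

These groups alone do not determine the cohomology of $\mathcal O_5$, because they leave open the rank of the Gysin map $H^5(\mathcal T_5)(-1)\to H^7(\M_5)$. If this map were zero, $\mathcal O_5$ would have two further classes, in degrees 6 and 7. We rule this out by locating the odd homology near the boundary of the moduli space.

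Let $C$ and $C'$ be smooth curves of genus $2$ and $g-2$. Glue a point of $C$ to a point of $C'$ and open the node by a small fixed amount. Letting the two points and the angle of the gluing vary, we obtain a map $L_g\to\M_g$, where $L_g$ is the circle bundle of the line bundle $T_C\boxtimes T_{C'}$ on $C\times C'$. This is a closed oriented 5-manifold. For $g=5$ we can also let $C'$ move in a non-isotrivial family of smooth genus 3 curves over a complete curve. This gives a closed oriented 7-manifold $L'_5\to\M_5$.

\begin{thm}\label{links}
For $g=4$ and $g=5$ there is a class $\alpha_g\in H^5(\M_g;\Q)$ whose integral over $L_g$ is not zero. Moreover, the integral of $\lambda\alpha_5$ over $L'_5$ is not zero.
\end{thm}

In particular $L_4$ is dual to Tommasi's class in $H^5(\M_4)$, and $L_5$, $L'_5$ form a basis of the odd rational homology of $\M_5$. Theorem \ref{links} supplies the only cup product on $\M_5$ which is not forced by Theorem \ref{bw}.

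\begin{thm}\label{ring}
There is an isomorphism of graded rings
$$H^\pu(\M_5;\Q)\cong\frac{\Q[\lambda,\omega]\otimes\Lambda[\alpha]}{(\lambda^4,\ \lambda^2\alpha,\ \lambda\omega,\ \alpha\omega,\ \omega^2)},$$
where $\lambda$, $\alpha$ and $\omega$ have degrees $2$, $5$ and $14$.
\end{thm}

With the ring structure at hand, every Gysin map of the filtration (\ref{filt}) can be computed. This proves the conjecture of Tommasi and Zheng, which is our main result.

\begin{thm}\label{main}
The moduli space of genus 5 curves of gonality 4 has rational cohomology
$$H^k(\mathcal O_5;\Q)=\left\{\begin{array}{ll}\Q&k=0,\\ \Q(-3)&k=5,\\ \,0&\text{otherwise.}\end{array}\right.$$
\end{thm}

The cohomology of the corresponding discriminant complement follows.

\begin{cor}\label{nets}
Let $X\subset G(3,\C^{15})$ be the space of nets of quadrics in $\Pp4$ whose base locus is a smooth curve. The Poincar\'e polynomial of $X$ is
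$$(1+t^3)(1+t^5)^2(1+t^7)(1+t^9).$$
\end{cor}

The scope of these results is limited. They concern genus 4 and 5 only, and do not reach the cohomology of $\M_6$. Theorem \ref{links} is proved by hand and is independent of \cite{BW} and \cite{Z}. The other statements use Theorem \ref{bw}, so we do not obtain the computer-free proof of that theorem which a direct computation for $\mathcal O_5$ would give.

The classes $\alpha_g$ come from linear dependences among tautological relations on $\M_g$. Each relation extends to the moduli space of stable curves, by a formula conjectured by Pixton \cite{Pi} and proved by Pandharipande, Pixton and Zvonkine \cite{PPZ}. A dependence among the relations therefore leaves a relation supported on the boundary. That such relations give odd cohomology is a standard feature of the weight spectral sequence, on which \cite{BW} is based. What we add is an explicit boundary relation and the computation of one of its coefficients.

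Section \ref{tools} recalls residues and puts Pixton's relations in a form suited to calculation. Theorem \ref{links} is proved in Section \ref{boundary}. The remaining statements are deduced in Section \ref{strata}.

\subsection{Notations and conventions}
Moduli spaces are Deligne--Mumford stacks over $\C$. Homology and cohomology have rational coefficients, and $\bar H_\pu$ stands for Borel--Moore homology (see \cite[Chapter 19]{Fu}). The Tate Hodge structure of weight $2k$ is written $\Q(-k)$.

For a stable graph $\Gamma$ we write $g(v)$ and $n(v)$ for the genus and the valence of a vertex $v$, and $\xi_\Gamma$ for the gluing map defined on $\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}$. The map $p_m:\Mb_{g,n+m}\to\Mb_{g,n}$ forgets the last $m$ points. We put $\kappa_k=p_{1*}(\psi_{n+1}^{k+1})$, so that $\kappa_0=2g-2+n$.

\section{Topological tools}\label{tools}

Throughout this section $g\geq4$ and $N=3g-3$.

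\subsection{Residues}

Let $D=\Mb_g\setminus\M_g$. Let $\Gamma_2$ be the graph with two vertices, of genus $2$ and $g-2$, joined by one edge. The curves with dual graph $\Gamma_2$ form a smooth open subset $U$ of $D$. The gluing map restricts to an \'etale cover
$$\tilde U=\M_{2,1}\times\M_{g-2,1}\longrightarrow U$$
with group $\Aut\Gamma_2$. The \emph{residue} along $U$ is the composition
$$\Res:\ H^k(\M_g)\cong\bar H_{2N-k}(\M_g)\xrightarrow{\ \partial\ }H_{2N-k-1}(D)\to\bar H_{2N-k-1}(U)\cong H^{k-1}(U)\to H^{k-1}(\tilde U).$$
It commutes with multiplication by even classes of $\Mb_g$.

The residue is the connecting map in the Gysin sequence of $U\subset\M_g\cup U$, and so it is adjoint to the formation of tubes. The normal bundle of $U$ is the tensor product of the tangent lines to the two branches of the node. Thus, if $S\to\tilde U$ is a map from a compact complex manifold and $L\to S$ is the circle bundle of this line bundle, we have
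\begin{equation}\label{tube}
\int_L\alpha=\pm\int_S\Res\alpha\qquad\text{for all }\alpha\in H^\pu(\M_g).
\end{equation}

\begin{lem}\label{res}
Suppose that
$$\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}(\beta_\Gamma)=0\quad\text{in }H^{2d}(\Mb_g),$$
where $\Gamma$ runs over the stable graphs with at least one edge, and $\beta_\Gamma\in H^{2d-2|E(\Gamma)|}(\Mb_\Gamma)$ is invariant under $\Aut\Gamma$. Then there is a class $\alpha\in H^{2d-1}(\M_g)$ with $\Res\alpha=\beta_{\Gamma_2}|_{\tilde U}$.
\end{lem}

\begin{proof}
Every map $\xi_\Gamma$ in the sum factors through $D$. The sum therefore defines a class $z\in H_{2N-2d}(D)$, whose image in $H_{2N-2d}(\Mb_g)$ is zero. By the exact sequence of $D\subset\Mb_g$, there is an $\alpha$ with $\partial\alpha=z$. For $\Gamma\neq\Gamma_2$ the image of $\xi_\Gamma$ does not meet $U$. Hence only the term of $\Gamma_2$ survives on $U$, and it pulls back to $\beta_{\Gamma_2}$ on $\tilde U$.
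\end{proof}

\subsection{Pixton's relations}

We use the two series
\begin{align*}
B_0(T)&=\sum_{m\geq0}\frac{(6m)!}{(2m)!\,(3m)!}\Big(-\frac T{12}\Big)^m=1-5T+\frac{385}2T^2-\frac{85085}6T^3+\cdots,\\
B_1(T)&=\sum_{m\geq0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!\,(3m)!}\Big(-\frac T{12}\Big)^m=1+7T-\frac{455}2T^2+\frac{95095}6T^3+\cdots.
\end{align*}
They are the series of \cite{PPZ} with $T$ replaced by $T/12$. This substitution multiplies the relation of degree $d$ below by $12^{-d}$. For signs $\zeta',\zeta''$ the quotient
$$\Delta_{\zeta',\zeta''}(x,y)=\frac{\zeta'+\zeta''-\zeta''B_0(\zeta'x)B_1(\zeta''y)-\zeta'B_1(\zeta'x)B_0(\zeta''y)}{x+y}$$
is a power series. For a series $f(T)$ without constant term, put
$$\kappa(f)=\sum_{m\geq0}\frac1{m!}\,p_{m*}\big(f(\psi_{n+1})\cdots f(\psi_{n+m})\big).$$

Let $\Gamma$ be a stable graph, and attach a sign $\zeta_v$ to each vertex. For an edge $e$, let $\Delta_e$ be the series $\Delta_{\zeta',\zeta''}(\psi',\psi'')$ formed with the signs and the $\psi$-classes at its two ends. For a leg $i$, let $\zeta_i$ be the sign of its vertex. If $F$ is a class on $\Mb_\Gamma$ depending on the signs, write
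$$\langle F\rangle_\Gamma=\frac1{2^{h^1(\Gamma)+|V(\Gamma)|}}\sum_{(\zeta_v)}\ \prod_v\zeta_v^{g(v)-1}\,F .$$

\begin{thm}[{\cite[Theorem 1]{PPZ}}]\label{ppz}
Let $A=(a_1,\dots,a_n)\in\{0,1\}^n$, and let $R^d_{g,A}$ be the component in $H^{2d}(\Mb_{g,n})$ of
$$\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big\langle\prod_v\kappa\big(T-TB_0(\zeta_vT)\big)\ \prod_{i=1}^n\zeta_i^{a_i}B_{a_i}(\zeta_i\psi_i)\ \prod_e\Delta_e\Big\rangle_\Gamma,$$
where $\Gamma$ runs over the stable graphs of genus $g$ with $n$ legs. If $3d>g-1+\sum a_i$, then $R^d_{g,A}=0$.
\end{thm}

We need relations without marked points. Take $A=(1,\dots,1,0,\dots,0)$ with $a$ ones and $b$ zeros, and define
$$P_{a,b}=\frac1{a!\,b!}\,p_{a+b*}\big(\psi_1\cdots\psi_a\,\psi_{a+1}^2\cdots\psi_{a+b}^2\,R^{3-b}_{g,A}\big)\in H^6(\Mb_g).$$
By Theorem \ref{ppz},
\begin{equation}\label{van}
P_{a,b}=0\qquad\text{if }\ a+3b<10-g.
\end{equation}
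To write these classes as graph sums, introduce formal variables $s,t$ and define $c_k(s,t)$ by
$$W(T;s,t)=(1-tT)B_0(T)-sB_1(T),\qquad\sum_{k\geq1}c_k(s,t)T^k=-\log\frac{W(T;s,t)}{1-s}.$$

\begin{lem}\label{push}
The class $P_{a,b}$ is the coefficient of $s^at^b$ in the component in $H^6(\Mb_g)$ of
\begin{equation}\label{graphsum}
\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big\langle\prod_vK_v\ \prod_e\Delta_e\Big\rangle_\Gamma .
\end{equation}
Here $\Gamma$ runs over the stable graphs of genus $g$ without legs, and
$$K_v=(1-\zeta_vs)^{2-2g(v)-n(v)}\exp\Big(\sum_{k\geq1}\zeta_v^k\,c_k(\zeta_vs,\zeta_vt)\,\kappa_k\Big).$$
\end{lem}

\begin{proof}
In the class to be pushed forward, every leg carries a positive power of its $\psi$-class. A vertex of genus 0 with $l$ legs and at most two other half-edges has a moduli space of dimension less than $l$. Graphs with such a vertex therefore contribute nothing. The remaining graphs stay stable when their legs are removed. Summing over them is the same as summing over graphs without legs and over all distributions of the legs among the vertices.

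The same dimension count shows that, once a positive power of $\psi$ stands at each forgotten point, the $\psi$-class of any other point can be replaced by its pull-back under the forgetful map. The edge factors thus come out of the push-forward, and the legs at a vertex can be treated like the additional points in the definition of $\kappa(f)$. Give weight $s$ to the first $a$ legs and weight $t$ to the others. The factor at a vertex with sign $\zeta$ becomes $\kappa(f)$, where
$$f=T-TB_0(\zeta T)+s\,\zeta TB_1(\zeta T)+t\,T^2B_0(\zeta T)=T\big(1-W(\zeta T;\zeta s,\zeta t)\big).$$

For $k_1,\dots,k_m\geq0$ one has the formula (see \cite{AC})
$$p_{m*}\big(\psi_{n+1}^{k_1+1}\cdots\psi_{n+m}^{k_m+1}\big)=\sum_{\sigma\in S_m}\ \prod_{\text{cycles }\gamma\text{ of }\sigma}\kappa_{\sum_{i\in\gamma}k_i}.$$
By the exponential formula for permutations, $\kappa(f)$ is the exponential of the class obtained from $-\log W(\zeta T;\zeta s,\zeta t)$ by substituting $\kappa_k$ for $T^k$, for all $k\geq0$. Since $\kappa_0=2g(v)-2+n(v)$, this is $K_v$.
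\end{proof}

\section{A relation supported on the boundary}\label{boundary}

We compute two terms of the sum (\ref{graphsum}): that of the graph without edges, and that of $\Gamma_2$. We only use pairs $(a,b)$ for which $g+a+b$ is even. For these, reversing all the signs $\zeta_v$ leaves the coefficient of $s^at^b$ in $H^6(\Mb_g)$ unchanged. We may therefore fix the sign of one vertex to be $+1$.

\subsection{The interior term}

From the expansions of $B_0$ and $B_1$ one finds
$$\log B_0=-5T+180T^2-13260T^3+\cdots,\qquad B_1/B_0=1+12T-360T^2+25920T^3+\cdots.$$
Put
$$u=\frac s{1-s},\qquad w=\frac{12s+t}{1-s}.$$
Then $W/(1-s)=B_0\cdot(1-wT+360uT^2-25920uT^3+\cdots)$, and hence
\begin{equation}\label{cs}
c_1=5+w,\qquad c_2=-180-360u+\frac{w^2}2,\qquad c_3=13260+25920u-360uw+\frac{w^3}3.
\end{equation}
The contribution to $P_{a,b}$ of the graph without edges is the coefficient of $s^at^b$ in
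\begin{equation}\label{interior}
\frac16\,I_1\,\kappa_1^3+I_2\,\kappa_1\kappa_2+I_3\,\kappa_3,\qquad(I_1,I_2,I_3)=(1-s)^{2-2g}\,(c_1^3,\ c_1c_2,\ c_3).
\end{equation}

\subsection{The term with one separating node}

Let $\beta_{a,b}\in H^4(\Mb_{2,1}\times\Mb_{g-2,1})$ be the class attached to $\Gamma_2$ in the graph sum for $P_{a,b}$. Fix smooth curves $C$ and $C'$ of genus $2$ and $g-2$. Moving the marked points gives a map $C\times C'\to\tilde U$.

\begin{lem}\label{period}
If $g+a+b$ is even, then $\int_{C\times C'}\beta_{a,b}$ is the coefficient of $s^at^b$ in
$$(2g-6)\big(\Phi_++(-1)^{g-1}\Phi_-\big),$$
where
\begin{align*}
\Phi_+&=(1-s)^{2-2g}\Big(-\frac{1550}3+50w-2w^2\Big),\\
\Phi_-&=(1-s)^{-3}(1+s)^{5-2g}\Big(25920-\frac{(12s+t)(864s+12t)}{1-s^2}\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $x,y\in H^2(C\times C')$ be the canonical classes of the two factors. Then $x^2=y^2=0$ and $\int xy=2(2g-6)$. On $\Mb_{h,1}$ we have $\kappa_1=p_1^*\kappa_1+\psi_1$. So both $\psi_1$ and $\kappa_1$ pull back to $x$ at the first vertex, and to $y$ at the second. The higher $\kappa$-classes pull back to zero.

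Give the first vertex the sign $+1$ and the second the sign $\epsilon$. The pull-back of $\beta_{a,b}$ is the part of degree 4 of the coefficient of $s^at^b$ in
\begin{equation}\label{sep}
\frac12\sum_{\epsilon=\pm1}\epsilon^{g-3}\,(1-s)^{-3}(1-\epsilon s)^{5-2g}\,\big(1+c_1(s,t)\,x\big)\big(1+\epsilon c_1(\epsilon s,\epsilon t)\,y\big)\,\Delta_{1,\epsilon}(x,y).
\end{equation}
Expanding the numerator of $\Delta_{1,\epsilon}$ to order 3 and dividing by $x+y$ gives, modulo $x^2$ and $y^2$,
$$\Delta_{1,1}=-2+35(x+y)-\frac{2450}3xy,\qquad\Delta_{1,-1}=-12+420(x-y)+29820\,xy.$$

We extract the coefficient of $xy$ from the product of the last three factors of (\ref{sep}). For $\epsilon=1$ it is
$$-\frac{2450}3+70(5+w)-2(5+w)^2=-\frac{1550}3+50w-2w^2.$$
For $\epsilon=-1$ put $\bar w=-(12s+t)/(1+s)$. The coefficient is
$$29820-420(10+w+\bar w)+12(5+w)(5+\bar w)=25920-360(w+\bar w)+12w\bar w,$$
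and this equals the last factor of $\Phi_-$.
\end{proof}

\subsection{Cancelling the interior terms}

The coefficients we need are listed in Table \ref{tab}. They are read off from (\ref{cs}), (\ref{interior}) and Lemma \ref{period}, using $w=12u+t/(1-s)$ and the fact that the coefficient of $s^a$ in $(1-s)^{-n}u^k$ is $\binom{a+n-1}{a-k}$. For example, at $t=0$ we have $c_1^3=125+900u+2160u^2+1728u^3$. So for $g=5$ the coefficient of $s^3$ in $I_1$ is
$$120\cdot125+45\cdot900+10\cdot2160+1728=78828.$$

\begin{table}[ht]
\caption{\label{tab}Coefficients of $s^at^b$, and multipliers $m_{a,b}$}
\centering
$\begin{array}{c|c|rrr|rr|r}
g&(a,b)&I_1&I_2&I_3&\Phi_+&\Phi_-&m_{a,b}\\\hline
4&(0,0)&125&-900&13260&-1550/3&25920&483\\
&(2,0)&11085&-50580&455580&-6938&67392&-1121\\
&(4,0)&184662&-580824&3697704&-25068&114048&135\\
&(1,1)&885&-1560&-360&302&-1008&-14196\\\hline
5&(1,0)&1900&-11160&132000&-10600/3&-51840&-2571\\
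&(3,0)&78828&-324936&2714976&-37880&-238464&125\\
&(0,1)&75&-180&0&50&0&-66248
\end{array}$
\end{table}

\begin{prop}\label{alpha}
For $g=4$ and $g=5$ there is a class $\alpha_g\in H^5(\M_g)$ with $\int_{C\times C'}\Res\alpha_g\neq0$.
\end{prop}

\begin{proof}
Every row of Table \ref{tab} has $g+a+b$ even and $a+3b<10-g$. By (\ref{van}),
\begin{equation}\label{rel}
\sum m_{a,b}\,P_{a,b}=0\quad\text{in }H^6(\Mb_g).
\end{equation}
Adding up the rows with the multipliers $m_{a,b}$ gives
$$\begin{array}{c|ccc|rr}
g&I_1&I_2&I_3&\Phi_+&\Phi_-\\\hline
4&0&0&0&-143424&-33321024\\
5&0&0&0&1036800&103472640
\end{array}$$
The first three columns show that the graph without edges drops out of the graph sum for (\ref{rel}). Lemma \ref{res} then provides a class $\alpha_g$ whose residue is the restriction of $\sum m_{a,b}\beta_{a,b}$. By Lemma \ref{period},
$$\frac1{2g-6}\int_{C\times C'}\Res\alpha_g=\left\{\begin{array}{rl}-143424+33321024=33177600&\text{if }g=4,\\1036800+103472640=104509440&\text{if }g=5.\end{array}\right.$$
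Neither number is zero.
\end{proof}

\begin{rem}
As a check on the table, the three rows for $g=5$ restrict on $\M_5$ to relations equivalent to $\kappa_1^3=288\kappa_3$ and $\kappa_1\kappa_2=20\kappa_3$. These are the proportionalities found by Faber \cite{Fa}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{links}]
The first assertion follows from Proposition \ref{alpha} and (\ref{tube}).

For the second, let $\mathcal C\to B$ be a non-isotrivial family of smooth genus 3 curves over a smooth connected projective curve. Such families exist, because the boundary of the Satake compactification of $\M_3$ has codimension 2. The class $\lambda$ is ample on this compactification, so $\deg_B\lambda>0$. The manifold $L'_5$ is the circle bundle over the threefold $S=C\times\mathcal C$, which maps to $\tilde U=\M_{2,1}\times\M_{3,1}$.

On $S$ the Hodge bundle of $\Mb_5$ is the sum of a trivial bundle and the Hodge bundle of $\mathcal C\to B$. Hence $\lambda|_S$ is $\deg_B\lambda$ times the class of a fibre $C\times C'$ of $S\to B$. By (\ref{tube}),
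$$\pm\int_{L'_5}\lambda\alpha_5=\int_S\lambda\cdot\Res\alpha_5=\deg_B\lambda\cdot\int_{C\times C'}\Res\alpha_5\neq0.\qedhere$$
\end{proof}

\section{The gonality strata}\label{strata}

\subsection{The cohomology ring}

\begin{proof}[Proof of Theorem \ref{ring}]
Put $\alpha=\alpha_5$, and let $\omega$ span $H^{14}(\M_5)$. By Theorems \ref{bw} and \ref{links}, the classes
\begin{equation}\label{basis}
1,\quad\lambda,\quad\lambda^2,\quad\lambda^3,\quad\alpha,\quad\lambda\alpha,\quad\omega
\end{equation}
form a basis of $H^\pu(\M_5)$. The five relations hold because $\M_5$ has no cohomology in degrees $8$, $9$, $16$, $19$ and $28$. The quotient ring in the statement also has the basis (\ref{basis}), so there are no further relations.
\end{proof}

\subsection{Removing the hyperelliptic locus}

Let $\mathcal N=\M_5\setminus\mathcal H_5$. The inclusion $i:\mathcal T_5\to\mathcal N$ is that of a smooth closed divisor, whose class is $8\lambda$ by \cite{HM}. The projection formula gives
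\begin{equation}\label{proj}
i_*i^*x=8\lambda x\qquad\text{for all }x\in H^\pu(\mathcal N).
\end{equation}

\begin{lem}\label{nonhyp}
The classes $1,\lambda,\lambda^2,\alpha,\lambda\alpha,\omega$ restrict to a basis of $H^\pu(\mathcal N)$.
\end{lem}

\begin{proof}
The locus $\mathcal H_5$ is smooth of codimension 3, and has the cohomology of a point. So the only Gysin map to consider is $H^0(\mathcal H_5)(-3)\to H^6(\M_5)=\Q\lambda^3$. By Theorem \ref{zheng} we have $H^4(\mathcal T_5)=0$, and so (\ref{proj}) shows that $\lambda^3$ vanishes on $\mathcal N$. The Gysin map is therefore surjective, hence bijective, and $H^\pu(\mathcal N)=H^\pu(\M_5)/\Q\lambda^3$.
\end{proof}

\subsection{Removing the trigonal locus}

Recall that $X$ is the complement of the discriminant hypersurface in the Grassmannian of nets of quadrics in $\Pp4$. Every non-zero effective divisor on a Grassmannian is ample, so $X$ is affine. The canonical embedding identifies $\mathcal O_5$ with the quotient stack $[X/\PGL(5)]$. Its coarse moduli space is therefore affine of dimension 12, and
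\begin{equation}\label{affine}
H^k(\mathcal O_5)=0\qquad\text{for }k>12.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the exact sequence of mixed Hodge structures
$$\cdots\to H^{k-2}(\mathcal T_5)(-1)\xrightarrow{\ i_*\ }H^k(\mathcal N)\to H^k(\mathcal O_5)\to H^{k-1}(\mathcal T_5)(-1)\to\cdots$$
By Theorem \ref{zheng}, the source of $i_*$ is zero unless $k=2,4,7$ or $14$. In these four degrees source and target have dimension one, by Lemma \ref{nonhyp}.

For $k=2,4,7$ the target is spanned by $\lambda$, $\lambda^2$ and $\lambda\alpha$ respectively, so $i_*$ is surjective by (\ref{proj}). For $k=14$ it is surjective by (\ref{affine}). Thus $i_*$ is injective in every degree, and $H^\pu(\mathcal O_5)$ is its cokernel. By Lemma \ref{nonhyp}, the cokernel has the basis $1,\alpha$. The class $\alpha$ spans a copy of $\Q(-3)$ by Theorem \ref{bw}.
\end{proof}

\begin{rem}
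Since $i_*i^*\alpha=8\lambda\alpha\neq0$, the class in $H^5(\mathcal T_5)$ found by Zheng is also a restriction of $\alpha$, up to a scalar. Both maps $H^5(\M_5)\to H^5(\mathcal T_5)$ and $H^5(\M_5)\to H^5(\mathcal O_5)$ are thus isomorphisms.
\end{rem}

\begin{proof}[Proof of Corollary \ref{nets}]
The map $X\to\mathcal O_5$ is a principal $\PGL(5)$-bundle. The cohomology of $\PGL(5)$ is an exterior algebra on transgressive generators of degrees $3,5,7,9$. Their transgressions have degrees $4,6,8,10$, and so they vanish by Theorem \ref{main}. The Leray--Hirsch theorem now gives $H^\pu(X)\cong H^\pu(\mathcal O_5)\otimes H^\pu(\PGL(5))$.
\end{proof}

\end{document}
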